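\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathcal F}
\newcommand{\Sch}{\mathcal S}
\newcommand{\cN}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cL}{\mathcal L}
\newcommand{\cW}{\mathcal W}
\newcommand{\cT}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\bN}{\mathbf N}
\newcommand{\ba}{\boldsymbol\alpha}
\newcommand{\eps}{\varepsilon}
\newcommand{\si}{\sigma}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
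\numberwithin{equation}{section}

\begin{document}

\title[Sharp well-posedness for NLS in Fourier-Lebesgue spaces]
{Sharp well-posedness for nonlinear Schr\"odinger equations in Fourier-Lebesgue spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Fourier-Lebesgue spaces $\F L^p_s(\R^d)$, $1\le p<\infty$, in which the Schr\"odinger equation with nonlinearity $\pm|\psi|^{2\si}\psi$ has an analytic flow, for all integers $d,\si$ with $d\si\ge2$. They are exactly those with $s\ge\max(0,d/p'-1/\si)$. The whole scaling-critical line is included, and small critical data scatter. For all other $s$, and $p\ne2$, norm inflation occurs near every initial datum. This confirms the threshold predicted by Bhimani and Carles. The proof combines the mapping properties of the Radon transform, Fourier restriction estimates, and an interpolation argument which removes the logarithmic loss in Duhamel's formula.
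\end{abstract}

\maketitle

\section{Introduction}

\subsection{General setting}

This paper is about the Cauchy problem
\begin{equation}\label{nls}
i\partial_t\psi+\frac12\Delta\psi=\mu|\psi|^{2\si}\psi,\quad x\in\R^d;\qquad \psi(0,x)=\psi_0(x),
\end{equation}
with $\si$ a positive integer and $\mu=\pm1$, for data in the Fourier-Lebesgue spaces
\[
\F L^p_s=\big\{f\in\Sch'(\R^d):\ \|f\|_{\F L^p_s}=\|\langle\xi\rangle^s\hat f\|_{L^p}<\infty\big\},\qquad \F L^p=\F L^p_0 .
\]
The group $U(t)=e^{i\frac t2\Delta}$ acts isometrically on each of them, and $\F L^1$ is an algebra. Hence every $\psi_0\in\Sch(\R^d)$ generates a unique maximal solution which is continuous in time with values in $\F L^1$. We call it the \emph{classical solution}.

\begin{definition}\label{def:wp}
Let $Y=\F L^p_s$ with $p<\infty$. We say that \eqref{nls} is \emph{well posed} in $Y$ if for every $f\in Y$ there are a neighborhood $\cO$ of $f$ and a time $T>0$ such that:
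\begin{itemize}
\item[(i)] For $\psi_0\in\cO\cap\Sch(\R^d)$, the classical solution exists on $[-T,T]$.
\item[(ii)] The map $\psi_0\mapsto\psi$ extends to a continuous map $\cO\to C([-T,T];Y)$.
\end{itemize}
The extension is unique. If it is real analytic, we say that \eqref{nls} is \emph{analytically well posed} in $Y$.
\end{definition}

Two symmetries suggest where well-posedness should end. The scaling $\psi\mapsto\lambda^{1/\si}\psi(\lambda^2t,\lambda x)$ preserves the homogeneous version of the $\F L^p_s$ norm when $s$ equals
\[
s_c(p)=\frac d{p'}-\frac1\si,\qquad\text{where }\frac1p+\frac1{p'}=1.
\]
The Galilean transform $\psi\mapsto e^{iv\cdot x-i|v|^2t/2}\psi(t,x-vt)$ preserves the norm when $s=0$. The natural guess for the threshold is therefore $\max(0,s_c(p))$.

In Sobolev spaces ($p=2$), this guess is a theorem. Well-posedness for $s\ge\max(0,s_c(2))$ is due to Cazenave and Weissler \cite{CW}. Christ, Colliander and Tao \cite{CCT} showed that below this value the flow is not uniformly continuous near the origin; see \cite{Ki,Oh} for norm inflation at negative regularity. For general $p$, Bhimani and Carles \cite{BC} proved norm inflation for $s<\min(0,s_c(p))$, and predicted that the true threshold is $\max(0,s_c(p))$.

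The positive results for $p\ne2$ are mostly one-dimensional. Following Cazenave, Vega and Vilela \cite{CVV}, Gr\"unrock \cite{Gr} solved the cubic equation on the line for $s\ge0$ and $1<p<\infty$. Other powers on the line were treated by Hyakuna and Tsutsumi \cite{HT}, and recently by Bhimani and Hyakuna \cite{BH}, in a subrange of $4/3<p<4$. In higher dimensions, we refer to \cite{Hy} for the cubic equation with $p\le2$, and to \cite{Ma} for mass-subcritical powers. Solutions can also be constructed in Besov or Morrey type spaces which contain some critical Fourier-Lebesgue spaces \cite{Pl,BV}, but this does not propagate the $\F L^p_s$ norm. To our knowledge, for $d\ge2$ and $p\ne2$, no well-posedness result was available on the critical line $s=s_c(p)\ge0$.

\subsection{Main results}

Our main result is well-posedness in the whole predicted range.

\begin{theorem}\label{theo:wp}
Let $d\si\ge2$, $1\le p<\infty$ and $s\ge\max(0,s_c(p))$. Then \eqref{nls} is analytically well posed in $\F L^p_s$. In addition:
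\begin{itemize}
\item If $s>s_c(p)$, the time $T$ is bounded below on bounded sets of data.
\item If $s=s_c(p)$, small data generate global solutions, and $U(-t)\psi(t)$ has limits in $\F L^p_s$ as $t\to\pm\infty$.
\end{itemize}
\end{theorem}

The second result, which is much more elementary, covers the complementary range.

\begin{theorem}\label{theo:inflation}
Let $d,\si\ge1$, $1\le p\le\infty$, $p\ne2$, and $s<\max(0,s_c(p))$. For all $f\in\Sch(\R^d)$ and $\delta>0$, there exist $\psi_0\in\Sch(\R^d)$ and $T\in(0,\delta)$ such that the classical solution exists on $[0,T]$ and
\[
\|\psi_0-f\|_{\F L^p_s}<\delta,\qquad\|\psi(T)\|_{\F L^p_s}>\delta^{-1}.
\]
\end{theorem}

Together with \cite{CCT} for $p=2$, these theorems give a complete classification.

\begin{corollary}\label{cor:iff}
Let $d\si\ge2$, $1\le p<\infty$ and $s\in\R$. Then \eqref{nls} is analytically well posed in $\F L^p_s$ if and only if $s\ge\max(0,s_c(p))$. If $p\ne2$, this condition is also necessary for mere well-posedness.
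\end{corollary}

\begin{remark}
The two thresholds meet at the exponent $p_c$ defined by $p_c'=d\si$. The space $\F L^{p_c}$ is invariant under scaling, Galilean transforms, translations and the free flow, as $L^2$ is for the mass-critical equation. Theorem~\ref{theo:wp} gives a small data scattering theory in this space, with no derivative, even for energy-supercritical equations. For the cubic equation on $\R^3$, the space is $\F L^{3/2}$.
\end{remark}

\begin{remark}
In the remaining case $d=\si=1$, the sufficiency of $s\ge0$ is Gr\"unrock's theorem. Theorem~\ref{theo:inflation} applies there too. It shows that well-posedness at negative regularity, proved in \cite{HGKV} for $p=2$, holds for no other $p$.
\end{remark}

\subsection{Comments and outline of the paper}

The usual way to propagate the $\F L^p$ norm is by duality, from a Lebesgue estimate for $U(t)g$ with $\hat g\in L^{p'}$. This is a Fourier extension estimate, and at critical scaling it fails when $p$ is far from $2$. One may instead take absolute values on the Fourier side, as in Bourgain spaces. But the time integral then produces the inverse of the resonance function, whose absolute value is not integrable, and a logarithm is lost. We remove this loss in two steps.

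First, we estimate the nonlinearity of \emph{free} waves over an arbitrary time interval. We split the product into two groups, and place their space-time Fourier transforms in dual spaces $L^b$ and $L^{b'}$ with $1<b<\infty$. The time cutoff is then harmless by the theorem of M.~Riesz. The bounds on the two groups come from the Radon transform, whose link with products of free waves is classical (see \cite{PV}).

Second, we decompose the Duhamel kernel dyadically in $|t-t'|$, as Keel and Tao do \cite{KT}. By the first step, the pieces are uniformly bounded in a space of superpositions of free waves. By dispersion, they decay geometrically in a Strichartz space. We solve the equation in a complex interpolation space between the two, where the pieces can be summed.

Our solutions are limits of classical ones. When $\F L^p_s$ embeds into $L^{2\si+1}_{\rm loc}$, they therefore solve \eqref{nls} in the sense of distributions. This is the case for all spaces in Theorem~\ref{theo:wp} if $d\ge4$, and if $d=3$ and $p\le3$. We do not discuss unconditional uniqueness, nor the questions in \cite{BC} on modulation spaces and on infinite loss of regularity.

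Section~\ref{sec:prelim} collects linear and bilinear estimates. The two steps above are carried out in Sections~\ref{sec:free} and~\ref{sec:framework}. Theorem~\ref{theo:wp} is proved in Section~\ref{sec:wp}, and Theorem~\ref{theo:inflation} in Section~\ref{sec:inflation}.

\subsubsection*{Notations}
We assume $d\si\ge2$ until the end of Section~\ref{sec:wp}. It is convenient to index the spaces by $\alpha=1/p'\in[0,1]$, and we set
\[
E_\alpha=\F L^p,\qquad s_\alpha=d\alpha-\frac1\si,\qquad\alpha_c=\frac1{d\si},\qquad m=2\si+1.
\]
Thus $E_0=\F L^1$, $E_{1/2}=L^2$, and $E_{1-\alpha}$ is in duality with $E_\alpha$. If $\hat f$ is supported in a ball of radius $L$, then
\begin{equation}\label{eq:holder}
\|f\|_{E_\beta}\lesssim L^{d(\alpha-\beta)}\|f\|_{E_\alpha},\qquad\beta\le\alpha .
\end{equation}
We call $f$ \emph{elementary} if $\hat f$ is bounded and compactly supported. Estimates for free waves are proved for elementary data and extended by density. We write $Uf$ for the function $t\mapsto U(t)f$, and $\widetilde A(\tau,\eta)$ for the space-time Fourier transform of $A$. Finally,
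\[
\cN(u_1,\dots,u_m)=u_1\bar u_2u_3\cdots\bar u_{m-1}u_m,\qquad\cD F(t)=\int_0^tU(t-t')F(t')\,dt'.
\]

\section{Preliminary: linear and bilinear estimates}\label{sec:prelim}

A pair $(q,r)$ is \emph{admissible} if $2/q+d/r=d/2$, with $2<q\le\infty$ and $2\le r\le\infty$. We use the following known results.

\begin{lemma}\label{lem:known}\
\begin{enumerate}
\item If $(q,r)$ is admissible and $0<\vartheta\le1$, then $\|Uf\|_{L^{q/\vartheta}_tL^{r/\vartheta}_x}\lesssim\|f\|_{E_{\vartheta/2}}$.
\item If $q>\frac{2(d+3)}{d+1}$ and $\beta=\frac{d+2}{dq}$, then $\|Uf\|_{L^q_{t,x}}\lesssim\|f\|_{E_\beta}$.
\item Let $\hat f,\hat g$ be supported in cubes of side at most $1$, whose distance lies in $[1/C,C]$. If $\rho>\frac{d+3}{d+1}$, then $\|Uf\,Ug\|_{L^\rho_{t,x}}\lesssim_C\|f\|_{L^2}\|g\|_{L^2}$.
\item If $d\ge2$, the Radon transform $\mathcal Rh(\nu,y)=\int_{\xi\cdot\nu=y}h$ is bounded from $L^{(d+1)/d}(\R^d)$ to $L^{d+1}(\mathbb S^{d-1}\times\R)$.
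\end{enumerate}
\end{lemma}

The first point is the Strichartz estimate, interpolated with $E_0\subset L^\infty$. The second is due to Fefferman and Zygmund \cite{Fe,Zy} for $d=1$, and to Tao \cite[Corollary~1.2]{Tao}, by way of \cite{TVV}, for $d\ge2$. It is stated there for compact pieces of the paraboloid, and extends by scaling. The third is \cite[Theorem~1.1]{Tao} together with Galilean invariance. The fourth is contained in \cite{OS}.

\begin{lemma}\label{lem:bilinear}
Let $\hat g$ be supported in a ball of radius $L$. Let $A$ be the product of $Uf$ or its conjugate with $Ug$ or its conjugate, and let $\eta=\pm\xi_1\pm\xi_2$ with the corresponding signs. For $1\le b<\infty$ and any weight $w\ge0$,
\[
\|w(\eta)\widetilde A\|_{L^b}^b\lesssim\iint w(\eta)^b\kappa^{b-1}|\hat f(\xi_1)\hat g(\xi_2)|^b\,d\xi_1d\xi_2,\qquad\kappa=\frac{L^{d-1}}{|\xi_1-\xi_2|}.
\]
If $d\ge2$ and the two signs are equal, one may take $\kappa=L^{d-2}$ instead.
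\end{lemma}

\begin{proof}
For fixed $\eta$, the time frequency $\tau=\mp|\xi_1|^2/2\mp|\xi_2|^2/2$ is a function of $\xi_2$, with gradient of length $|\xi_1-\xi_2|$. This length is constant on each level set. The level sets are hyperplanes if the signs are opposite, and spheres of diameter $|\xi_1-\xi_2|$ if they are equal. Hence $|\widetilde A(\tau,\eta)|$ is bounded by the integral of $|\hat f\hat g|$ against the measure $dS/|\xi_1-\xi_2|$ on a level set. The mass of this measure on the support of $\hat g$ is $O(\kappa)$. We conclude by H\"older's inequality and the coarea formula.
\end{proof}

Let $\cT$ be the closed triangle with vertices $(0,0)$, $(\frac1{d+1},1)$ and $(1,\frac1{d+1})$. Its interior is given by
\begin{equation}\label{eq:triangle}
y,z>0,\qquad\frac1{d+1}<\frac yz<d+1,\qquad y+z<1+\frac1{d+1}.
\end{equation}

\begin{lemma}\label{lem:radon}
Let $d\ge2$, $(y,z)\in\cT$, and $b\ge1$ with $(d+2)/b'<d(y+z)$. If $\hat f$ and $\hat g$ are supported in unit cubes and $A=Uf\,\overline{Ug}$, then
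\[
\|\widetilde A\|_{L^b}\lesssim\|f\|_{E_y}\|g\|_{E_z},
\]
uniformly in the positions of the cubes.
\end{lemma}

\begin{proof}
We have
\[
|\widetilde A(\tau,\eta)|\lesssim\frac{\|\hat g\|_{L^\infty}}{|\eta|}\,\mathcal R|\hat f|\Big(\frac\eta{|\eta|},\frac{|\eta|}2-\frac\tau{|\eta|}\Big),
\]
and on the support of $\widetilde A$, $|\eta|$ lies in an interval $J$ of length $O(1)$. For $d\le b_*<d+1$, polar coordinates give
\[
\|\widetilde A\|_{L^{b_*}}^{b_*}\lesssim\|\hat g\|_{L^\infty}^{b_*}\,\big\|\mathcal R|\hat f|\big\|_{L^{b_*}}^{b_*}\int_J\varrho^{d-b_*}\,d\varrho .
\]
The last integral is $O(1)$. Since $\mathcal R|\hat f|$ is supported in a set of measure $O(1)$, Lemma~\ref{lem:known}(4) yields $\|\widetilde A\|_{L^{b_*}}\lesssim\|f\|_{E_{1/(d+1)}}\|g\|_{E_1}$. The same holds with $f$ and $g$ exchanged, and $\|\widetilde A\|_{L^1}\lesssim\|f\|_{E_0}\|g\|_{E_0}$.

Interpolating these three bounds, we get the lemma with $1/b'=\frac{d+1}{d+2}(y+z)/b_*'$. This value tends to $\frac d{d+2}(y+z)$ as $b_*\to d+1$. Smaller values of $b$ follow from the $L^1$ bound and \eqref{eq:holder}.
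\end{proof}

\section{Multilinear estimates for free waves}\label{sec:free}

For elementary $f_0,\dots,f_m$, set
\[
\Lambda=\sup_{I,\omega}\Big|\int_I\int_{\R^d}e^{i\omega t}\,\overline{Uf_0}\;\cN(Uf_1,\dots,Uf_m)\,dx\,dt\Big|,
\]
where $I$ ranges over bounded intervals and $\omega$ over $\R$. The integrand contains $m+1$ free waves, and those of even index are conjugated.

\begin{lemma}\label{lem:split}
Let $A$ and $B$ be the products of two disjoint groups of these $m+1$ factors, each with at least two elements. Let $\mathcal J$ be the set of remaining indices. For $1<b<\infty$ and any weight $w$ which is positive almost everywhere,
\[
\Lambda\lesssim\|w(\eta)\widetilde A\|_{L^b}\,\sup_{\zeta\in\R^d}\|w(\zeta-\eta)^{-1}\widetilde B\|_{L^{b'}}\prod_{j\in\mathcal J}\|f_j\|_{E_0}.
\]
\end{lemma}

\begin{proof}
Write the factors with index in $\mathcal J$ as superpositions of plane waves. It remains to bound, uniformly in $I$, $\omega$ and $\zeta$,
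\[
\int_I\int e^{i\omega t-i\zeta\cdot x}AB\,dx\,dt=c\int\Big(\int_Ie^{i\omega t}\hat A(t,\eta)\hat B(t,\zeta-\eta)\,dt\Big)d\eta .
\]
By the theorem of M.~Riesz, multiplication by $\mathbf 1_I(t)e^{i\omega t}$ is bounded on $\F L^b(\R)$, uniformly in $I$ and $\omega$. So the inner integral is $O(\|\widetilde A(\cdot,\eta)\|_{L^b}\|\widetilde B(\cdot,\zeta-\eta)\|_{L^{b'}})$. Apply H\"older's inequality in $\eta$.
\end{proof}

\subsection{Estimates on unit cubes}

We say that $\ba=(\alpha_0,\dots,\alpha_m)\in[0,1]^{m+1}$ is \emph{good} if
\begin{equation}\label{eq:good}
\Lambda\lesssim\prod_{j=0}^m\|f_j\|_{E_{\alpha_j}}
\end{equation}
whenever each $\hat f_j$ is supported in a cube $Q_j$ of side at most $1$, uniformly in the cubes. Good vectors form a convex set, by multilinear interpolation. By \eqref{eq:holder}, a good vector remains good when its entries are increased. We write $|\ba|=\sum_j\alpha_j$. The vector relevant to the space $\F L^{p_c}$ is
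\[
\ba^*=(1-\alpha_c,\alpha_c,\dots,\alpha_c),\qquad|\ba^*|=1+\frac2d .
\]

\begin{lemma}\label{lem:good}
Every $\ba$ close enough to $\ba^*$ with $|\ba|>1+2/d$ is good. If $d=1$, every $\ba\in(0,1]^{m+1}$ with $|\ba|>3$ is good.
\end{lemma}

\begin{proof}
\emph{First case: $d\ge2$.} Consider a vector with entry $\alpha_0$ at the index $0$, entries $y,y'$ at two odd indices, entry $z$ at a nonzero even index, and zeros elsewhere. It is good as soon as
\begin{equation}\label{eq:basic}
(y,\alpha_0)\in\cT,\qquad(y',z)\in\cT,\qquad\alpha_0+y+y'+z>1+\frac2d .
\end{equation}
Indeed, we can then choose $1<b<\infty$ with $(d+2)/b'<d(y+\alpha_0)$ and $(d+2)/b<d(y'+z)$, and apply Lemmas~\ref{lem:split} and~\ref{lem:radon}.

If $\si=1$, then $\ba$ itself has this form. The points $(\frac1d,1-\frac1d)$ and $(\frac1d,\frac1d)$ satisfy \eqref{eq:triangle}, so \eqref{eq:basic} holds near $\ba^*$.

If $\si\ge2$, set
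\[
y=\frac1{d+1},\qquad y'=\sum_{j\text{ odd}}\alpha_j-y,\qquad z=\sum_{j\ge2\text{ even}}\alpha_j .
\]
At $\ba=\ba^*$ we have $(y,\alpha_0)=(\frac1{d+1},1-\alpha_c)$ and $(y',z)=(\frac1{d(d+1)}+\frac1{d\si},\frac1d)$. Both points satisfy \eqref{eq:triangle}, so \eqref{eq:basic} holds for $\ba$ as in the statement. There are $\si+1\ge3$ odd indices, so near $\ba^*$ each odd entry is at most $(y+y')/2$. Thus $(\alpha_j)_{j\text{ odd}}$ is majorized by $(y,y',0,\dots,0)$, and is a convex combination of permutations of that vector. Likewise $(\alpha_j)_{j\ge2\text{ even}}$ is a convex combination of permutations of $(z,0,\dots,0)$. Hence $\ba$ is a convex combination of good vectors.

\emph{Second case: $d=1$.} Here $m+1\ge6$. Let $B$ be the product of any three factors, with data of norm $1$ in $E_1$. Then $|\widetilde B|\le\widetilde B^*$, where $B^*$ is obtained by replacing each $\hat f_j$ with a translate of a fixed smooth bump. For fixed $\eta$, $\hat B^*(t,\eta)$ is an oscillatory integral over the plane $\pm\xi_1\pm\xi_2\pm\xi_3=\eta$, with phase $\frac t2\sum\mp\xi_j^2$. This quadratic form is nondegenerate on the plane, because the sum of three signs is not zero. So $|\hat B^*(t,\eta)|\lesssim\langle t\rangle^{-1}$, and $\eta$ ranges over an interval of length $O(1)$. By the Hausdorff-Young inequality in $t$, $\|\widetilde B\|_{L^{b'}}\lesssim1$ for all $1<b\le2$.

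Let $A$ be the product of two other factors. Lemma~\ref{lem:bilinear} bounds $\widetilde A$ in $L^{3/2}$ by the $E_1$ norms of the data, and in $L^1$ by their $E_0$ norms. So for each $\eps\in(0,1)$, the $E_\eps$ norms control $\widetilde A$ in some $L^b$ with $b>1$.

By Lemma~\ref{lem:split}, any vector with three entries $1$ and all other entries $\eps$ is good. The vectors with three entries $1$ and the others $0$ are the extreme points of $\{\ba\in[0,1]^{m+1}:|\ba|=3\}$. This set contains $3\ba/|\ba|$, whose entries are strictly smaller than those of $\ba$. Taking $\eps$ small, we conclude that $\ba$ is good.
\end{proof}

When two of the waves are transversal, we can go below $\ba^*$.

\begin{lemma}\label{lem:transversal}
There is $\eps_0>0$ such that \eqref{eq:good} holds with $\ba=\ba^*-(\eps_0,\dots,\eps_0)$, provided that the distance between $Q_{2i}$ and $Q_{2i+1}$ lies in $[1/C,C]$ for some $1\le i\le\si$. The implicit constant depends on $C$.
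\end{lemma}

\begin{proof}
We first prove \eqref{eq:good} for some vector $\ba^1$ with $|\ba^1|<1+2/d$, by H\"older's inequality in space-time.

If $d\ge2$, choose $\frac{d+3}{d+1}<\rho<\frac{d+2}d$. We put the transversal pair in $L^\rho$ by Lemma~\ref{lem:known}(3), two other factors in $L^{2\rho'}$ by Lemma~\ref{lem:known}(2), and the rest in $L^\infty$. This gives $|\ba^1|=1+\frac{d+2}{d\rho'}<1+\frac2d$. If $d=1$, we put the pair in $L^2$ by Lemma~\ref{lem:bilinear}, three other factors in $L^6$, and the rest in $L^\infty$. This gives $|\ba^1|=5/2<3$.

Fix $\vartheta>0$ small, and write $\ba=\vartheta\ba^1+(1-\vartheta)\ba^2$. For $\eps_0$ small, $\ba^2$ is close to $\ba^*$ and $|\ba^2|>1+2/d$. So $\ba^2$ is good by Lemma~\ref{lem:good}, and we interpolate.
\end{proof}

\subsection{Two decompositions of the nonlinearity}

Let $\varphi\in C_c^\infty(\R^d)$ equal $1$ near the origin, and let $\Pi_\lambda=\varphi(D/\lambda)$ for $\lambda\in2^\Z$. Set $P_1=\Pi_1$ and $P_N=\Pi_N-\Pi_{N/2}$ for dyadic $N\ge2$. Let $P_N'$ be slightly larger projections, with $P_N'P_N=P_N$.

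At positive regularity we use the operators
\[
T_\bN(u_1,\dots,u_m)=\cN(P'_{K_1}u_1,\dots,P'_{K_m}u_m),
\]
where $\bN=(K_1,\dots,K_m)$ consists of dyadic numbers $K_j\ge1$. We denote by $N_1\ge\dots\ge N_m$ the decreasing rearrangement of $\bN$. In $\F L^{p_c}$ we need a Galilean invariant decomposition, and we use
\[
T_\lambda(u_1,\dots,u_m)=u_1\Big(\prod_{i=1}^\si\Pi_\lambda(\bar u_{2i}u_{2i+1})-\prod_{i=1}^\si\Pi_{\lambda/2}(\bar u_{2i}u_{2i+1})\Big),\qquad\lambda\in2^\Z .
\]
For either type of operator $T$, let $[T]_{\alpha_1,\dots,\alpha_m}$ be the best constant $M$ in
\[
\sup_{I,\omega}\Big\|\int_Ie^{i\omega t}U(-t)T(Uf_1,\dots,Uf_m)\,dt\Big\|_{E_{\alpha_1}}\le M\prod_{j=1}^m\|f_j\|_{E_{\alpha_j}} .
\]

\begin{proposition}\label{prop:lambda}
Let $d\si>2$. If $\alpha_1,\dots,\alpha_m$ are close enough to $\alpha_c$, then
\[
[T_\lambda]_{\alpha_1,\dots,\alpha_m}\lesssim\lambda^{s_{\alpha_2}+\dots+s_{\alpha_m}} .
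\]
\end{proposition}

\begin{proof}
By scaling we take $\lambda=1$. We test against $f_0\in E_{1-\alpha_1}$. The operator $T_1$ is a sum of $\si$ terms. In each, one of the products $\bar u_{2i}u_{2i+1}$ is localized to an annulus, and the others to balls.

Decompose all the $\hat f_j$ on a grid of small cubes. A choice of cubes contributes only if $Q_{2i}$ and $Q_{2i+1}$ are at distance $O(1)$ for all $0\le i\le\si$, and at distance $\gtrsim1$ for the distinguished pair. The multipliers are averages of translations, which preserve norms and spectra. So each contribution is bounded by Lemma~\ref{lem:transversal}, with the exponents $(1-\alpha_1,\alpha_1,\dots,\alpha_m)$.

The sum over the cubes splits into $\si+1$ sums, one for each pair. Each is bounded by H\"older's inequality. For the pair $(0,1)$ the two Lebesgue exponents are dual, and for the other pairs both are at most $2$, since $\alpha_c<1/2$.
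\end{proof}

\begin{proposition}\label{prop:dyadic}
Assume one of the following:
\begin{itemize}
\item[(a)] $\alpha>\alpha_c$ is close enough to $\alpha_c$, and $(\gamma,\eps)=(0,2\si s_\alpha)$.
\item[(b)] $\alpha<1$ is close enough to $1$, and $(\gamma,\eps)=(1,1-\alpha)$.
\end{itemize}
Then
\[
[T_\bN]_{\alpha,\dots,\alpha}\lesssim\Big(\frac{N_2}{N_1}\Big)^\gamma\Big(\frac{N_2}{N_m}\Big)^\eps\prod_{j=2}^mN_j^{s_\alpha}.
\]
\end{proposition}

\begin{proof}
We estimate $\Lambda$ for $\|f_0\|_{E_{1-\alpha}}=1$ and $\|f_j\|_{E_\alpha}=1$, $j\ge1$. We relabel $f_1,\dots,f_m$ so that $f_j$ has frequency $N_j$; the position of the conjugations will not matter. We also rescale so that $N_2=1$. Then $\hat f_j$ is supported in $\{|\xi|\lesssim N_j\}$, and $\hat f_1$ in $\{|\xi|\sim N_1\}$ if $N_1\gg1$.

(a) Decompose the spectra into unit cubes. There are $O(1)$ cubes for each $j\ge2$, and each cube of $f_1$ interacts with $O(1)$ cubes of $f_0$. The vector $(1-\alpha,\alpha,\dots,\alpha)$ is good by Lemma~\ref{lem:good}. H\"older's inequality then gives $\Lambda\lesssim1\le N_m^{-\eps}\prod_{j\ge2}N_j^{s_\alpha}$.

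(b) Write $E_\alpha=\F L^P$ and $R=P'$, so that $\alpha=1/R$ and $\eps=1/P$. If $d=1$ and $N_1\sim1$, we apply Lemma~\ref{lem:good} with the exponents $1-\alpha,\alpha,\alpha$ for $f_0,f_1,f_2$, and $1/\si$ for the others. Their sum is $3+\alpha-1/\si>3$. By \eqref{eq:holder} we get $\Lambda\lesssim\prod_{j\ge3}N_j^{s_\alpha}$, which suffices.

In the other cases we show that
\begin{equation}\label{eq:largep}
\Lambda\lesssim N_1^{-1}N_3^{-1-1/P}\prod_{j\ge3}N_j^{d/R}.
\end{equation}
This suffices because $N_3^{-1}\le\prod_{j\ge3}N_j^{-1/\si}$. We use Lemma~\ref{lem:split} with $b=P$, with $A$ formed from $f_1,f_2$, and $B$ from $f_0,f_3$. For $j\ge4$, we have $\|f_j\|_{E_0}\lesssim N_j^{d/R}$.

Suppose that $N_1\gg1$. We may assume that $\hat f_0$ is supported in $\{|\xi|\sim N_1\}$. Lemma~\ref{lem:bilinear} and \eqref{eq:holder} give
\[
\|\widetilde A\|_{L^P}\lesssim N_1^{-1/R},\qquad\|\widetilde B\|_{L^R}\lesssim\Big(\frac{N_3^{d-1}}{N_1}\Big)^{1/P}N_3^{d/R-d/P}=N_1^{-1/P}N_3^{d/R-1/P},
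\]
and \eqref{eq:largep} follows.

Suppose finally that $N_1\sim1$ and $d\ge2$. Take $w(\eta)=\min(1,|\eta|)^{1/R}$. Lemma~\ref{lem:bilinear} gives $\|w\widetilde A\|_{L^P}\lesssim1$, both for equal and for opposite signs. It also gives
\[
\|w(\zeta-\eta)^{-1}\widetilde B\|_{L^R}^R\lesssim N_3^{(d-1)(R-1)}\sup_{\xi_0,\zeta'}\int\big(1+|\xi-\zeta'|^{-1}\big)|\xi-\xi_0|^{1-R}|\hat f_3(\xi)|^R\,d\xi .
\]
The exponent dual to $P/R$ is $1/(2-R)$, and $R/(2-R)<d$ for $R$ close to $1$. By H\"older's inequality on $\{|\xi|\lesssim N_3\}$, the integral is $O(N_3^{d(2-R)-R})$. Therefore $\|w(\zeta-\eta)^{-1}\widetilde B\|_{L^R}\lesssim N_3^{d/R-1-1/P}$, and \eqref{eq:largep} follows again.
\end{proof}

\section{The functional framework at critical regularity}\label{sec:framework}

\subsection{A Strichartz space}

Let $(q_*,r_*)$ be the admissible pair with $q_*=m+1$.
\begin{itemize}
\item If $d\si>2$, we set $(q,r)=(q_*,r_*)$ and $\beta=1/2$.
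\item If $d\si=2$, then $r_*=q_*$. We take $q=r$ slightly smaller than $q_*$, and $\beta=\frac{d+2}{dq}$, which is slightly larger than $1/2$.
\end{itemize}
In both cases, $2/q+d/r=d\beta$, $q>m$, and $0<s_\beta<d/r$. Set $\cL=L^q_tL^r_x$. Define $\tilde q$, $\tilde r$ and, for small real $e$, $r_e$ by
\[
\frac1{\tilde q}=1-\frac mq,\qquad\frac2{\tilde q}+\frac d{\tilde r}=d(1-\beta),\qquad\frac1{r_e}=1-\frac1{\tilde r}-\frac{2e}d .
\]
The pair $(\tilde q,\tilde r)$ is equal or close to $(q_*,r_*)$, and
\begin{equation}\label{eq:numerology}
d\Big(\frac mr-\frac1{r_e}\Big)=2\si s_\beta+2e .
\end{equation}
Fix $h\in C_c^\infty(0,\infty)$ with $\sum_{k\in\Z}h(2^{-k}t)=1$ for $t>0$, and let
\[
D_kF(t)=\int_\R h\big(2^{-k}(t-t')\big)U(t-t')F(t')\,dt'.
\]

\begin{lemma}\label{lem:linear}
For all intervals $I$, all $k\in\Z$, and $|e|$ small enough,
\begin{gather}
\|Uf\|_\cL\lesssim\|f\|_{E_\beta},\qquad\Big\|\int_IU(-t)F(t)\,dt\Big\|_{E_\beta}\lesssim\|F\|_{L^{q/m}_tL^{r_0}_x},\label{eq:str}\\
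\|D_kF\|_\cL\lesssim2^{ke}\|F\|_{L^{q/m}_tL^{r_e}_x}.\label{eq:Dk}
\end{gather}
\end{lemma}

\begin{proof}
The first estimate is Lemma~\ref{lem:known}(1) or (2). The second is dual to $\|Ug\|_{L^{\tilde q}_tL^{\tilde r}_x}\lesssim\|g\|_{E_{1-\beta}}$, which is Lemma~\ref{lem:known}(1) with $\vartheta=2(1-\beta)$.

By scaling, \eqref{eq:Dk} reduces to $k=0$. It is then a local inhomogeneous Strichartz estimate, as in \cite{Fo,Vi}; we recall the argument. Expanding $h$ as a Fourier integral, we see that $D_0$ maps $L^{q_2'}_tL^{r_2'}_x$ to $L^{q_1}_tL^{r_1}_x$ for any two admissible pairs. By dispersion, it maps $L^1_{t,x}$ to $L^\infty_{t,x}$. So for $0<\vartheta<1$,
\[
D_0:\ L_t^{(q_2/\vartheta)'}L_x^{(r_2/\vartheta)'}\to L_t^{q_1/\vartheta}L_x^{r_1/\vartheta}.
\]
Fix $\vartheta$ close to $1$, and take $r_1=\vartheta r$, $r_2=\vartheta r_e'$. If $(q,r)$ and $(\tilde q,r_e')$ are close enough to $(q_*,r_*)$, then $q_1/\vartheta\ge q$ and $q_2/\vartheta\ge\tilde q$. H\"older's inequality in time now gives \eqref{eq:Dk} for $F$ supported in a unit time interval. We sum over these intervals, using $q/m\le q$.
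\end{proof}

\begin{lemma}\label{lem:bernstein}
There is $e_0>0$ such that \eqref{eq:Dk} holds for $e\in\{0,\pm e_0\}$, and for these values
\begin{equation}\label{eq:M1}
\|T(u_1,\dots,u_m)\|_{L^{q/m}_tL^{r_e}_x}\lesssim M_1\lambda^{2e}\prod_{j=1}^m\|u_j\|_\cL .
\end{equation}
Here $M_1=\lambda^{2\si s_\beta}$ if $T=T_\lambda$. If $T=T_\bN$, then $\lambda=N_2$ and $M_1=(N_m/N_2)^{e_0}\prod_{j\ge2}N_j^{s_\beta}$.
\end{lemma}

\begin{proof}
Consider $T_\bN$. By Bernstein's inequality, we may lower the reciprocal space exponent of the factor of frequency $N_j$ by $\gamma_j/d$, at the cost $N_j^{\gamma_j}$, for any $0\le\gamma_j\le d/r$. In view of \eqref{eq:numerology}, H\"older's inequality applies if $\sum\gamma_j=2\si s_\beta+2e$. We take
\[
\gamma_1=0,\qquad\gamma_2=s_\beta+2e-e_0,\qquad\gamma_m=s_\beta+e_0,\qquad\gamma_j=s_\beta\ \text{ otherwise}.
\]
This is allowed for small $e_0$, since $0<s_\beta<d/r$. For $T_\lambda$, apply Bernstein's inequality to each product $\bar u_{2i}u_{2i+1}\in L^{r/2}_x$, at the cost $\lambda^{2s_\beta+2e/\si}$.
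\end{proof}

\subsection{Interpolation}

For $0<\alpha<1$, let $\cW_\alpha$ be the Banach space of functions
\[
u(t)=U(t)\Big(f+\int_\R e^{i\omega t}g(\omega)\,d\omega\Big),\qquad\|u\|_{\cW_\alpha}=\|f\|_{E_\alpha}+\|g\|_{L^1(\R;E_\alpha)}<\infty .
\]
For a Fourier-Lebesgue space $Y$, let $\cC(Y)$ be the space of functions $u$ such that $U(-t)u(t)$ is continuous from $[-\infty,+\infty]$ to $Y$, with the supremum norm. We refer to \cite{BL} for the complex and real interpolation spaces $[\cdot,\cdot]_\theta$ and $(\cdot,\cdot)_{\theta,p}$. By \eqref{eq:str},
\begin{equation}\label{eq:free}
U:E_\alpha\to[\cW_{\alpha'},\cL]_\theta\quad\text{is bounded if}\quad\alpha=(1-\theta)\alpha'+\theta\beta .
\end{equation}
Here and below, $\alpha'$ denotes another index in $(0,1)$, not a conjugate exponent.

\begin{lemma}\label{lem:interp}
Let $T=T_\bN$, or let $T=T_\lambda$ and $\alpha_j'\le1/2$. Assume that $[T]_{\alpha_1',\dots,\alpha_m'}\le M_0$, and let $M_1$ be as in Lemma~\ref{lem:bernstein}. For $0<\theta<1$, set $X_j=[\cW_{\alpha_j'},\cL]_\theta$ and $\alpha_1=(1-\theta)\alpha_1'+\theta\beta$. Then
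\[
\|\cD T(u_1,\dots,u_m)\|_{X_1\cap\,\cC(E_{\alpha_1})}\lesssim M_0^{1-\theta}M_1^\theta\prod_{j=1}^m\|u_j\|_{X_j}.
\]
This also holds for $\theta=1$, with $X_j=\cL$ and no assumption on $[T]$.
\end{lemma}

\begin{proof}
Thanks to the frequency cutoffs and to $q>m$, $T$ is continuous from $\prod(\cW_{\alpha_j'}+\cL)$ to $L^1_{\rm loc}(\R;L^2+L^\infty)$. So $\cD T$ is well defined on $\prod X_j$, and by density we may assume that $u_j\in\cW_{\alpha_j'}\cap\cL$. Let $F=T(u_1,\dots,u_m)$, and
\[
G_I(\omega)=\int_Ie^{-i\omega t}U(-t)F(t)\,dt .
\]
By \eqref{eq:str} and \eqref{eq:M1}, for every interval $I$,
\begin{equation}\label{eq:G1}
\|G_I(\omega)\|_{E_\beta}\lesssim M_1\prod\|u_j\|_\cL ,
\end{equation}
and $G_I(\omega)$ depends continuously in $E_\beta$ on $\omega$ and on the endpoints of $I$ in $[-\infty,+\infty]$.

At fixed time, $T$ is bounded from $\prod E_{\alpha_j'}$ to $E_{\alpha_1'}$, by Young's inequality. Multiplying one of its arguments by $e^{i\omega_jt}$ multiplies the result by $e^{\pm i\omega_jt}$. So Minkowski's inequality and the definition of $[T]$ give
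\begin{equation}\label{eq:G0}
\|G_I(\omega)\|_{E_{\alpha_1'}}\le M_0\prod\|u_j\|_{\cW_{\alpha_j'}}
\end{equation}
for bounded $I$, and then for all $I$ by Fatou's lemma.

We now use multilinear complex interpolation \cite[Theorem~4.4.1]{BL}, passing to the conjugate spaces in the antilinear arguments. From \eqref{eq:G1} and \eqref{eq:G0},
\begin{equation}\label{eq:G}
\|G_I(0)\|_{E_{\alpha_1}}\lesssim M_0^{1-\theta}M_1^\theta\prod\|u_j\|_{X_j}.
\end{equation}
The continuity with respect to the endpoints holds in $E_{\alpha_1}$, by H\"older's inequality. This proves the bound in $\cC(E_{\alpha_1})$.

Next, with a constant $c$ depending on the normalization of the Fourier transform,
\[
D_kF(t)=c\,U(t)\int_\R2^k\hat h(2^k\omega)e^{i\omega t}G_\R(\omega)\,d\omega .
\]
Hence \eqref{eq:G0} on the one hand, and \eqref{eq:Dk}, \eqref{eq:M1} on the other, yield
\begin{align*}
\|D_kF\|_{\cW_{\alpha_1'}}&\lesssim M_0\prod\|u_j\|_{\cW_{\alpha_j'}},\\
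\|D_kF\|_\cL&\lesssim\min\big(2^k\lambda^2,2^{-k}\lambda^{-2}\big)^{e_0}M_1\prod\|u_j\|_\cL .
\end{align*}
After interpolation, the factor $\min(2^k\lambda^2,2^{-k}\lambda^{-2})^{\theta e_0}$ remains, and its sum over $k$ is $O(1)$. It remains to write
\[
\cD F=\sum_{k\in\Z}D_kF-UG_{(-\infty,0)}(0),
\]
an identity which holds in $E_\beta$ at each time, and to bound the last term by \eqref{eq:free} and \eqref{eq:G}. For $\theta=1$, only the estimates involving $\cL$ are used.
\end{proof}

\subsection{The critical estimate}

Fix $\chi\in C_c^\infty(\R)$ equal to $1$ on $[-1,1]$, and set $\chi_T(t)=\chi(t/T)$.

\begin{proposition}\label{prop:main}
Let $\alpha_c\le\alpha<1$, $1/p'=\alpha$ and $Y=\F L^p_{s_\alpha}$. There exist a Banach space $X\hookrightarrow\Sch'(\R^{1+d})$, with norm invariant under space translations, and a real multilinear map $\cB$ on $X^m$, commuting with space translations, such that:
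\begin{enumerate}
\item $\|Uf\|_X\lesssim\|f\|_Y$, and $\|\chi_Tu\|_X\lesssim\|u\|_X$ uniformly in $T>0$.
\item For every $f\in Y$, $\|\chi_TUf\|_X\to0$ as $T\to0$.
\item $\|\cB(u_1,\dots,u_m)\|_{X\cap\,\cC(Y)}\lesssim\prod_j\|u_j\|_X$.
\item If $u_j\in X\cap C(\R;E_0)$, then $\cB(u_1,\dots,u_m)=\cD\cN(u_1,\dots,u_m)$.
\end{enumerate}
\end{proposition}

\begin{proof}
If $\alpha=\alpha_c=1/2$, we take $X=L^{m+1}_{t,x}$ and $\cB=\cD\cN$, and the statement is the classical Strichartz estimate. Two cases remain.

\smallbreak
\noindent{\bf First case: $\alpha>\alpha_c$.} Then $s=s_\alpha>0$. We choose $\alpha'$ and $\theta$ with $\alpha=(1-\theta)\alpha'+\theta\beta$ as follows.
\begin{itemize}
\item If $\alpha<1/2$, then $\beta=1/2$. We take $\alpha'$ as in Proposition~\ref{prop:dyadic}(a).
\item If $\alpha>1/2$, we first fix $q$ so that $\beta<\alpha$. We take $\alpha'$ as in Proposition~\ref{prop:dyadic}(b).
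\item If $\alpha=1/2$, then $\beta=1/2$. We take $\theta=1$ and $\gamma=\eps=0$.
\end{itemize}
In the first two situations, as $\alpha'$ tends to $\alpha_c$ or to $1$ respectively, the loss $\eps$ in Proposition~\ref{prop:dyadic} tends to $0$, while $\theta$ has a positive limit. So we may assume that $\delta=\theta e_0-\eps>0$.

Let $X^0=[\cW_{\alpha'},\cL]_\theta$, or $X^0=\cL$ if $\theta=1$. Since $s_\alpha$ is an affine function of $\alpha$, Lemma~\ref{lem:interp} gives
\begin{equation}\label{eq:piece}
\|\cD T_\bN(u_1,\dots,u_m)\|_{X^0\cap\,\cC(E_\alpha)}\lesssim\Big(\frac{N_2}{N_1}\Big)^{\gamma(1-\theta)}\Big(\frac{N_m}{N_2}\Big)^\delta\prod_{j=2}^mN_j^s\prod_{j=1}^m\|u_j\|_{X^0}.
\end{equation}
We define
\begin{gather*}
c_N(u)=N^s\|P_Nu\|_{X^0},\qquad\|u\|_X=\|c_N(u)\|_{\ell^p},\\
\cB(u_1,\dots,u_m)=\sum_\bN\cD T_\bN(P_{K_1}u_1,\dots,P_{K_m}u_m).
\end{gather*}
The term of index $\bN$ has frequency $O(N_1)$. Consider the terms with $K_j=N_j$ for all $j$; the other orderings are identical. By \eqref{eq:piece}, their contribution to $N^s\|P_N\cB\|_{X^0\cap\,\cC(E_\alpha)}$ is at most a constant times
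\[
\sum_{N_1\gtrsim N}\Big(\frac N{N_1}\Big)^sc_{N_1}(u_1)\,S(N_1),
\]
where
\[
S(N_1)=\sum_{N_2\le N_1}\Big(\frac{N_2}{N_1}\Big)^{\gamma(1-\theta)}c_{N_2}(u_2)\prod_{j=3}^m\ \sum_{N_j\le N_2}\Big(\frac{N_j}{N_2}\Big)^{\delta/m}c_{N_j}(u_j).
\]
As a function of $N_2$, the $j$-th inner sum has $\ell^p$ norm $O(\|u_j\|_X)$. If $p>2$, then $\gamma(1-\theta)>0$, and the sum over $N_2$ converges geometrically. If $p\le2$, it converges because a product of $2\si\ge2$ sequences in $\ell^p$ is summable. In both situations $S(N_1)\lesssim\prod_{j\ge2}\|u_j\|_X$. Since $s>0$, Young's inequality in $\ell^p$ gives (3).

\smallbreak
\noindent{\bf Second case: $\alpha=\alpha_c<1/2$.} Here $\beta=1/2$, $p=p_c<2$ and $Y=E_{\alpha_c}$. Let $\alpha_\pm=\alpha_c\pm\delta$, and define $\alpha_\pm'$ by $\alpha_\pm=(1-\theta)\alpha_\pm'+\theta/2$. For $\delta,\theta>0$ small, Proposition~\ref{prop:lambda} applies to any choice of indices among $\alpha_\pm'$. Set
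\[
X_\pm=[\cW_{\alpha_\pm'},\cL]_\theta,\qquad X=(X_-,X_+)_{1/2,p}.
\]
Note that $s_{\alpha_\pm}=\pm d\delta$ and $Y=(E_{\alpha_-},E_{\alpha_+})_{1/2,p}$. For all signs $\iota_1,\dots,\iota_m$, Lemma~\ref{lem:interp} gives
\[
\|\cD T_\lambda(u_1,\dots,u_m)\|_{X_{\iota_1}\cap\,\cC(E_{\alpha_{\iota_1}})}\lesssim\|u_1\|_{X_{\iota_1}}\prod_{j=2}^m\lambda^{\iota_jd\delta}\|u_j\|_{X_{\iota_j}} .
\]
By multilinearity, the $j$-th factor on the right may be replaced by $c_\lambda(u_j)$, where
\[
c_\lambda(u)=\inf_{u=u^-+u^+}\big(\lambda^{-d\delta}\|u^-\|_{X_-}+\lambda^{d\delta}\|u^+\|_{X_+}\big).
\]
By the definition of real interpolation, $\|c_\lambda(u)\|_{\ell^p(2^\Z)}\approx\|u\|_X$. Since $p\le2\si$,
\[
\sum_\lambda\prod_{j\ge2}c_\lambda(u_j)\lesssim\prod_{j\ge2}\|u_j\|_X .
\]
Set $\cB=\sum_\lambda\cD T_\lambda$. For fixed $u_2,\dots,u_m\in X$, the linear map $u_1\mapsto\cB(u_1,\dots,u_m)$ is bounded from $X_\pm$ to $X_\pm\cap\cC(E_{\alpha_\pm})$, with norm $O(\prod_{j\ge2}\|u_j\|_X)$. Real interpolation gives (3).

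\smallbreak
The other properties are checked in the same way in both cases. The first part of (1) follows from \eqref{eq:free}. The second holds on $\cL$ and on each $\cW_{\alpha'}$, because $\|\hat\chi_T\|_{L^1}$ does not depend on $T$, hence on $X$. For (2), we may assume by (1) that $f$ is elementary. Then $\chi_TUf$ is bounded in each $\cW_{\alpha'}$ and tends to $0$ in $\cL$, and we use $\theta>0$. For (4), note that for $v\in E_0$, $\Pi_\lambda v$ tends in $E_0$ to $v$ as $\lambda\to\infty$, and to $0$ as $\lambda\to0$. So the partial sums defining $\cB$ converge to $\cD\cN$ in $E_0$, locally uniformly in time.
\end{proof}

\section{Well-posedness in Fourier-Lebesgue spaces}\label{sec:wp}

We now prove Theorem~\ref{theo:wp}. We write $Y=\F L^p_s$, $\alpha=1/p'$ and $\cB(u)=\cB(u,\dots,u)$.

\subsection{The critical case}

Let $s=s_c(p)\ge0$, and let $X$ be given by Proposition~\ref{prop:main}. For a small $\delta>0$, set
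\[
\cO_T=\{\psi_0\in Y:\ \|\chi_TU\psi_0\|_X<\delta\}.
\]
These sets are open and translation invariant, and they cover $Y$ by Proposition~\ref{prop:main}(2). We also allow $T=\infty$, with $\chi_\infty=1$. The set $\cO_\infty$ is a neighborhood of the origin.

If $\delta$ is small and $\psi_0\in\cO_T$, the polynomial map
\[
u\mapsto\chi_T\big(U\psi_0-i\mu\cB(u)\big)
\]
is a contraction of the ball of radius $2\delta$ in $X$. By the implicit function theorem, its fixed point $u$ is a real analytic function of $\psi_0$. The same is then true of
\[
\psi=U\psi_0-i\mu\cB(u)\in\cC(Y),
\]
and we have $u=\chi_T\psi$.

It remains to identify $\psi$ when $\psi_0\in\cO_T\cap\Sch(\R^d)$. The map $y\mapsto\psi_0(\cdot-y)$ is smooth from $\R^d$ to $\cO_T$, and the map $\psi_0\mapsto\psi$ commutes with translations. Hence all the space derivatives of $\psi$ belong to $\cC(Y)$. In particular $\psi\in C(\R;E_0)$. By Proposition~\ref{prop:main}(4),
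\[
\psi=U\psi_0-i\mu\cD\cN(\chi_T\psi,\dots,\chi_T\psi).
\]
So $\psi$ is the classical solution on $[-T,T]$. For $T=\infty$, the scattering statement is the fact that $\psi\in\cC(Y)$.

\subsection{The subcritical case}

Let $s\ge0$ and $s>s_c(p)$. We interpolate between the critical estimate and the algebra property. Assume first that $p>1$. If $\alpha<\alpha_c$, set $\alpha_1=\alpha_c$. Otherwise, choose $\alpha_1\in(\alpha,1)$ with $s_{\alpha_1}<s$. Define
\[
\vartheta=\frac\alpha{\alpha_1}\in(0,1),\qquad k=\frac{s-\vartheta s_{\alpha_1}}{1-\vartheta}\ge0 .
\]
Let $X_1$, $Y_1$ be the spaces of Proposition~\ref{prop:main} for the index $\alpha_1$. Then $Y=[\F L^1_k,Y_1]_\vartheta$. Denoting by $C_b$ the bounded continuous functions, set
\[
Z_0=C_b(\R;\F L^1_k),\qquad Z_1=X_1\cap C_b(\R;Y_1),\qquad Z=[Z_0,Z_1]_\vartheta .
\]
The operator $U$ maps $Y$ to $Z$, and $Z\hookrightarrow C_b(\R;Y)$.

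Since $\F L^1_k$ is an algebra, $\chi_T\cD\cN$ has norm $O(T)$ on $Z_0^m$. By Proposition~\ref{prop:main}, it coincides on $(Z_0\cap Z_1)^m$ with $\chi_T\cB$, which has norm $O(1)$ on $Z_1^m$. It therefore extends to a multilinear map $\cB_T:Z^m\to Z$ of norm $O(T^{1-\vartheta})$. If $p=1$, the same holds with $k=s$, $\vartheta=0$ and $Z=Z_0$.

For $\|\psi_0\|_Y<\varrho$ and $T^{1-\vartheta}\varrho^{2\si}$ small, the equation $\psi=U\psi_0-i\mu\cB_T(\psi)$ is solved by contraction in $Z$. The solution is a real analytic function of $\psi_0$, and this function commutes with translations.

Let $\psi_0\in\Sch(\R^d)$. As above, $y\mapsto\psi(\cdot,\cdot-y)$ is smooth with values in $Z$. Hence $\Pi_N\psi\to\psi$ both in $Z$ and in $C_b(\R;E_0)$. On functions with spectrum in a fixed ball, convergence in $Z$ implies convergence in $C_b(\R;E_0)$. Approximating $\psi$ by elements of $Z_0\cap Z_1$, we deduce that $\cB_T=\chi_T\cD\cN$ at $\Pi_N\psi$, and then at $\psi$. So $\psi$ is the classical solution on $[-T,T]$. This completes the proof of Theorem~\ref{theo:wp}.

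\section{Norm inflation below the threshold}\label{sec:inflation}

In this section $d,\si\ge1$ are arbitrary. We follow the small dispersion method of \cite{CCT}. Working in $\F L^1$ lets us add an arbitrary background $f$, as in \cite{Oh}. The flow of \eqref{nls} without dispersion is
\[
\Phi_\tau g=g\,e^{-i\mu\tau|g|^{2\si}},
\]
and it preserves $\Sch(\R^d)$. For $s\ge0$, write $|g|_s=\||\xi|^s\hat g\|_{L^p}$.

\begin{lemma}\label{lem:ode}
Let $p\ne2$, and let $s=0$ or $0<s<d/p'$. For every $\delta>0$, there exist $g\in\Sch(\R^d)$ and $\tau>0$ such that $|g|_s<\delta$ and $|\Phi_\tau g|_s>\delta^{-1}$.
\end{lemma}

\begin{proof}
Since $\Phi_\tau(cg)=c\,\Phi_{c^{2\si}\tau}g$ for $c>0$, it suffices to show that the ratio $|\Phi_\tau g|_s/|g|_s$ is unbounded.

Let $s>0$. Take $g\in C_c^\infty$ with $g=(2+x_1)^{1/(2\si)}$ on the unit ball, and a nonzero $\phi\ge0$ in $C_c^\infty$, supported in this ball. Then
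\[
\int g\phi=\big|\langle\Phi_\tau g,e^{-i\mu\tau x_1}\phi\rangle\big|\lesssim|\Phi_\tau g|_s\,\big\||\xi|^{-s}\hat\phi(\xi_1+\mu\tau,\xi_2,\dots,\xi_d)\big\|_{L^{p'}} .
\]
The last norm tends to $0$ as $\tau\to\infty$, because $0<sp'<d$. Hence $|\Phi_\tau g|_s\to\infty$.

Let $s=0$, and take $g=e^{-|x|^2}$. The function $\partial_1^2(g^{2\si})$ vanishes only on two hyperplanes. We apply van der Corput's lemma in $x_1$ on compact sets away from them, and use that the rest of $g$ is small in $L^1$. This shows that $\|\Phi_\tau g\|_{\F L^\infty}\to0$ as $|\tau|\to\infty$. The $L^2$ norm of $\Phi_\tau g$ is constant. By H\"older's inequality, $|\Phi_\tau g|_0$ tends to $\infty$ if $p<2$, and to $0$ if $p>2$. In the latter case we use $\Phi_{-\tau}g$ as initial datum.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:inflation}]
Let $g\in\Sch(\R^d)$ and $\tau>0$, and consider the equation
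\begin{equation}\label{eq:smalldisp}
i\partial_tw+\frac\nu2\Delta w=\mu|w|^{2\si}w .
\end{equation}
Suppose that $\nu\to0$ and $w(0)\to g$ in $\F L^1$. Then $w$ eventually exists on $[0,\tau]$, and $w(\tau)\to\Phi_\tau g$ in $\F L^1$. This follows from Gronwall's lemma in the algebra $\F L^1$, since $U(\nu t)$ is an isometry which tends to the identity uniformly on compact subsets.

\smallbreak
\noindent{\bf First case: $0\le s<s_c(p)$.} Take $g,\tau$ from Lemma~\ref{lem:ode}. For $N\to\infty$, set
\[
A=N^{d/p'-s},\qquad\psi_0=f+Ag(N\cdot),\qquad\psi(t,x)=A\,w(A^{2\si}t,Nx).
\]
Then $w$ solves \eqref{eq:smalldisp} with $\nu=N^{2\si(s-s_c(p))}\to0$. Its datum $g+A^{-1}f(\cdot/N)$ tends to $g$ in $\F L^1$. We have $\|\psi_0-f\|_{\F L^p_s}\to|g|_s<\delta$. At the time $T=\tau A^{-2\si}\to0$, Fatou's lemma gives
\[
\liminf\|\psi(T)\|_{\F L^p_s}\ge\liminf|w(\tau)|_s\ge|\Phi_\tau g|_s>\delta^{-1}.
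\]

\smallbreak
\noindent{\bf Second case: $s<0$.} Take $g,\tau$ from Lemma~\ref{lem:ode} with regularity $0$. For $|v|\to\infty$, set
\[
A=|v|^{-s},\qquad\psi_0=f+Ae^{iv\cdot x}g,\qquad\psi(t,x)=Ae^{iv\cdot x-i|v|^2t/2}\,w(A^{2\si}t,x-vt).
\]
Then $w$ solves \eqref{eq:smalldisp} with $\nu=A^{-2\si}\to0$. Its datum $g+A^{-1}e^{-iv\cdot x}f$ tends to $g$ in $\F L^1$. The weight $A\langle\xi+v\rangle^s$ tends to $1$ locally uniformly in $\xi$, and is $O(\langle\xi\rangle^{|s|})$. Hence $\|\psi_0-f\|_{\F L^p_s}\to|g|_0<\delta$. At the time $T=\tau A^{-2\si}\to0$, Fatou's lemma gives
\[
\liminf\|\psi(T)\|_{\F L^p_s}=\liminf\big\|A\langle\xi+v\rangle^s\hat w(\tau)\big\|_{L^p}\ge|\Phi_\tau g|_0>\delta^{-1}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{BV} P.~B\'egout and A.~Vargas, \emph{Mass concentration phenomena for the $L^2$-critical nonlinear Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007).

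\bibitem{BL} J.~Bergh and J.~L\"ofstr\"om, \emph{Interpolation spaces. An introduction}, Springer, 1976.

\bibitem{BC} D.~G.~Bhimani and R.~Carles, \emph{Norm inflation for nonlinear Schr\"odinger equations in Fourier-Lebesgue and modulation spaces of negative regularity}, J. Fourier Anal. Appl. 26 (2020); arXiv:2005.01465.

\bibitem{BH} D.~G.~Bhimani and R.~Hyakuna, \emph{Fefferman--Stein-type estimates and fractional NLS in Fourier Sobolev spaces}, arXiv:2607.17546.

\bibitem{CVV} T.~Cazenave, L.~Vega and M.~C.~Vilela, \emph{A note on the nonlinear Schr\"odinger equation in weak $L^p$ spaces}, Commun. Contemp. Math. 3 (2001).

\bibitem{CW} T.~Cazenave and F.~B.~Weissler, \emph{The Cauchy problem for the critical nonlinear Schr\"odinger equation in $H^s$}, Nonlinear Anal. 14 (1990).

\bibitem{CCT} M.~Christ, J.~Colliander and T.~Tao, \emph{Ill-posedness for nonlinear Schr\"odinger and wave equations}, arXiv:math/0311048.

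\bibitem{Fe} C.~Fefferman, \emph{Inequalities for strongly singular convolution operators}, Acta Math. 124 (1970).

\bibitem{Fo} D.~Foschi, \emph{Inhomogeneous Strichartz estimates}, J. Hyperbolic Differ. Equ. 2 (2005).

\bibitem{Gr} A.~Gr\"unrock, \emph{Bi- and trilinear Schr\"odinger estimates in one space dimension with applications to cubic NLS and DNLS}, Int. Math. Res. Not. (2005), no.~41.

\bibitem{HGKV} B.~Harrop-Griffiths, R.~Killip and M.~Vi\c san, \emph{Sharp well-posedness for the cubic NLS and mKdV in $H^s(\R)$}, Forum Math. Pi 12 (2024).

\bibitem{Hy} R.~Hyakuna, \emph{Multilinear estimates with applications to nonlinear Schr\"odinger and Hartree equations in $\widehat{L^p}$-spaces}, J. Evol. Equ. 18 (2018).

\bibitem{HT} R.~Hyakuna and M.~Tsutsumi, \emph{On existence of global solutions of Schr\"odinger equations with subcritical nonlinearity for $\widehat{L^p}$-initial data}, Proc. Amer. Math. Soc. 140 (2012).

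\bibitem{KT} M.~Keel and T.~Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. 120 (1998).

\bibitem{Ki} N.~Kishimoto, \emph{A remark on norm inflation for nonlinear Schr\"odinger equations}, Commun. Pure Appl. Anal. 18 (2019).

\bibitem{Ma} S.~Masaki, \emph{Two minimization problems on non-scattering solutions to mass-subcritical nonlinear Schr\"odinger equation}, arXiv:1605.09234.

\bibitem{OS} D.~M.~Oberlin and E.~M.~Stein, \emph{Mapping properties of the Radon transform}, Indiana Univ. Math. J. 31 (1982).

\bibitem{Oh} T.~Oh, \emph{A remark on norm inflation with general initial data for the cubic nonlinear Schr\"odinger equations in negative Sobolev spaces}, Funkcial. Ekvac. 60 (2017).

\bibitem{Pl} F.~Planchon, \emph{On the Cauchy problem in Besov spaces for a non-linear Schr\"odinger equation}, Commun. Contemp. Math. 2 (2000).

\bibitem{PV} F.~Planchon and L.~Vega, \emph{Bilinear virial identities and applications}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

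\bibitem{Tao} T.~Tao, \emph{A sharp bilinear restriction estimate for paraboloids}, Geom. Funct. Anal. 13 (2003).

\bibitem{TVV} T.~Tao, A.~Vargas and L.~Vega, \emph{A bilinear approach to the restriction and Kakeya conjectures}, J. Amer. Math. Soc. 11 (1998).

\bibitem{Vi} M.~C.~Vilela, \emph{Inhomogeneous Strichartz estimates for the Schr\"odinger equation}, Trans. Amer. Math. Soc. 359 (2007).

\bibitem{Zy} A.~Zygmund, \emph{On Fourier coefficients and transforms of functions of two variables}, Studia Math. 50 (1974).

\end{thebibliography}

\end{document}
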